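\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\def\F{\mathbb{F}} \def\C{\mathbb{C}} \def\Z{\mathbb{Z}}
\def\GL{\mathrm{GL}} \def\Hom{\mathrm{Hom}} \def\End{\mathrm{End}}
\def\Sym{\mathrm{Sym}} \def\inv{\mathrm{inv}} \def\hgt{\mathrm{ht}}
\def\cC{\mathcal{C}} \def\cH{\mathcal{H}} \def\cL{\mathcal{L}}
\def\cO{\mathcal{O}} \def\cR{\mathcal{R}} \def\cS{\mathcal{S}}
\def\eps{\varepsilon}

\title{A quantum group for the modular representations of $\GL_n(\F_q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In non-defining characteristic, quantum general linear groups are known to describe a quotient of the group algebra of $\GL_n(\F_q)$. This paper constructs a quantum group that describes the whole group algebra. The main results give a coquasitriangular bialgebra over $\Z[1/p,\zeta_p]$ whose comodules of degree $n$ are the $\GL_n(\F_q)$-modules, with Harish-Chandra induction as the tensor product, provide a basis of ordered monomials indexed by matrices of polynomials, and show that over an algebraically closed field this bialgebra is a domain which embeds in a Hopf algebra.
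\end{abstract}

\section{Introduction}

Let $G_n=\GL_n(\F_q)$, where $q$ is a power of the prime $p$, and let $k$ be an algebraically closed field whose characteristic is not $p$. Dipper and James \cite{DJ} discovered that the decomposition numbers of $kG_n$ are governed by $q$-Schur algebras, whose modules are the polynomial representations of quantum general linear groups \cite{DD}. Takeuchi \cite{Ta3} explained this by a Morita equivalence between a $q$-Schur algebra and the quotient of $kG_n$ that acts faithfully on functions on the flag variety. Cline, Parshall and Scott \cite{CPS} applied equivalences of this kind to cohomology. Brundan, Dipper and Kleshchev \cite{BDK} obtained such an equivalence for every cuspidal module, and matched Harish-Chandra induction with the tensor product for the quantum group.

All of these equivalences concern quotients of $kG_n$, and this is unavoidable. The $q$-Schur algebras have finite global dimension, while $kG_n$ has infinite global dimension as soon as it is not semisimple. Thus the projective modules of $G_n$, and its cohomology in high degrees, lie in general outside the theory. This leaves the following problem.
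\begin{quote}
Is there a quantum group whose polynomial representations of degree $n$ are \emph{all} the $kG_n$-modules, in such a way that Harish-Chandra induction is the tensor product?
\end{quote}
This paper gives an affirmative answer, with no restriction on $n$, on $q$, or on the characteristic of $k$ other than that it differs from $p$.

Let $\zeta_p$ be a primitive complex $p$th root of unity, let $R$ be a commutative $\Z[1/p,\zeta_p]$-algebra, and fix an integer $N\geq 1$. Write $V\circ V'$ for the Harish-Chandra product of an $RG_a$-module and an $RG_b$-module. The results are as follows.
\begin{enumerate}
\item[(a)] There are a graded coquasitriangular $R$-bialgebra $A(N)=\bigoplus_{n\geq 0}A_n$ and an exact braided monoidal functor $W$ to the category of $A(N)$-comodules. In particular,
$$W(V\circ V')\cong W(V)\otimes W(V').$$
For every $n\leq N$, this functor is an equivalence
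$$\{RG_n\text{-modules}\}\ \longrightarrow\ \{A_n\text{-comodules}\}$$
(Theorem \ref{bialgebra}).
\item[(b)] The bialgebra $A(N)$ is free over $R$, with a basis of ordered monomials
$$x_{11}(f_{11})\,x_{12}(f_{12})\cdots x_{NN}(f_{NN})$$
indexed by the $N\times N$ matrices $(f_{ij})$ of monic polynomials over $\F_q$ with $f_{ij}(0)\neq 0$. Up to an invertible twist and terms of lower order, its multiplication is commutative (Theorems \ref{PBW} and \ref{leading}).
\item[(c)] If $R=k$, then $A(N)$ is a domain, its group-like elements form an Ore set, and inverting them gives a Hopf algebra $\cO(N)\supseteq A(N)$. Therefore, for $n\leq N$, the $kG_n$-modules are exactly the polynomial representations of degree $n$ of the quantum group with coordinate ring $\cO(N)$ (Theorems \ref{domain} and \ref{Hopf}).
\end{enumerate}
The usual algebra of quantum matrices is the sub-bialgebra of $A(N)$ generated by the matrix coefficients of the trivial module of $G_1$.

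Section 2 fixes notation and states the results that are quoted from the literature. Section 3 builds $W$ from the degenerate Whittaker models of a module and proves (a). The basis in (b) is constructed in Section 4. Section 5 derives commutation relations from a triangularity property of the braiding and deduces that $A(N)$ is a domain. Section 6 constructs quantum determinants and the antipode.

Several of the ingredients are classical. Degenerate Whittaker models and their Leibniz rule go back to Bernstein and Zelevinsky \cite{BZ,Ze}, and James \cite{Ja} brought them into the modular theory. The corresponding Hecke algebras were studied by Thiem \cite{Th}, whose indexing of their bases by polynomials and whose commutative subalgebras are used below. The braiding is due to Joyal and Street \cite{JS2}. The passage from a monoidal functor to a bialgebra is Tannaka reconstruction \cite{JS1}, and the treatment of determinants follows the pattern of \cite{FRT,Ha}. The proof that $A(N)$ is a domain depends on the description of the integral Gelfand-Graev Hecke algebra by Li and Shotton \cite{Li,LS}.

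\section{Preliminaries: Harish-Chandra products and unipotent Hecke algebras}

Unadorned tensor products and duals are taken over $R$. Fix a nontrivial character $\psi:\F_q^+\rightarrow\langle\zeta_p\rangle$, and view its values in $R$. If $\psi(t)\neq 1$ in $\langle\zeta_p\rangle$, then $\psi(t)-1$ is a unit of $R$.

\vspace{.4cm}

\noindent\textbf{Harish-Chandra products.} Let $\cC$ be the category of sequences $V=(V_n)_{n\geq 0}$, where $V_n$ is an $RG_n$-module. Equivalently, $V$ is a functor from finite dimensional $\F_q$-spaces and their isomorphisms to $R$-modules, with $V(\F_q^n)=V_n$. An ordered basis of an $n$-dimensional space $X$ identifies $V(X)$ with $V_n$. We say that $V$ has \emph{degree $n$} if $V_m=0$ for $m\neq n$. The \emph{Harish-Chandra product} is
\begin{equation}\label{HC}
(V\circ V')(X)=\bigoplus_{Y\subseteq X}V(Y)\otimes V'(X/Y),
\end{equation}
where $Y$ runs over the subspaces of $X$. An iterated product is a direct sum over flags, and this makes $\cC$ a monoidal category.

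A complement $Z$ of $Y$ in $X$ gives isomorphisms $Z\cong X/Y$ and $Y\cong X/Z$. Define $c_{V,V'}:V\circ V'\rightarrow V'\circ V$ on the summand indexed by $Y$ by
\begin{equation}\label{braid}
v\otimes v'\ \mapsto\ \sum_{Z}v'\otimes v\ \in\bigoplus_{Z\,:\,X=Y\oplus Z}V'(Z)\otimes V(X/Z).
\end{equation}
This is the braiding of \cite{JS2}, and it is a braiding over any $R$. Indeed, if $Y\subseteq Y'\subseteq X$, then choosing a complement $Z$ of $Y$ in $X$ amounts to choosing a complement $Z'=Z\cap Y'$ of $Y$ in $Y'$, followed by a complement $Z/Z'$ of $Y'/Z'$ in $X/Z'$. This gives one hexagon identity, and the other is dual to it.

Invertibility follows from a theorem of Howlett and Lehrer \cite{HL}. Suppose two parabolic subgroups of $G_n$ have a common Levi subgroup, and let $e$ and $e'$ be the averaging idempotents of their unipotent radicals. The theorem says that right multiplication by $e'$ is an isomorphism $RG_ne\rightarrow RG_ne'$. Up to a power of $q$, the map (\ref{braid}) is induced by this isomorphism for a pair of opposite parabolic subgroups.

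\vspace{.4cm}

\noindent\textbf{Weights.} A \emph{weight} is an element $\mu=(\mu_1,\ldots,\mu_N)\in\Z_{\geq 0}^N$, and its \emph{size} is $|\mu|=\mu_1+\cdots+\mu_N$. Let $\eps_1,\ldots,\eps_N$ be the unit vectors. For weights of equal size, write $\mu\unrhd\nu$ if $\mu_1+\cdots+\mu_i\geq\nu_1+\cdots+\nu_i$ for all $i$. Set
\begin{equation}\label{height}
\hgt(\mu)=\sum_{i=1}^N i\mu_i,\qquad\text{so that}\qquad \mu\rhd\nu\quad\text{implies}\quad\hgt(\mu)<\hgt(\nu).
\end{equation}

A weight $\mu$ of size $n$ cuts $\{1,\ldots,n\}$ into consecutive \emph{blocks} of sizes $\mu_1,\ldots,\mu_N$, some of which may be empty. For $I\subseteq\{1,\ldots,n\}$, let $Y_I\subseteq\F_q^n$ be the span of the corresponding standard basis vectors. Both $Y_I$ and $\F_q^n/Y_I$ inherit ordered bases. The \emph{standard flag} of type $\mu$ is $F_1\subseteq\cdots\subseteq F_N$, where $F_i$ is spanned by the first $i$ blocks. Its stabilizer is $P_\mu=L_\mu U_\mu$, where $L_\mu=G_{\mu_1}\times\cdots\times G_{\mu_N}$ and $U_\mu$ is the unipotent radical.

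\vspace{.4cm}

\noindent\textbf{Unipotent Hecke algebras.} Let $U=U_n\subseteq G_n$ be the upper unitriangular group. For $|\mu|=n$, put
$$\psi_\mu(u)=\psi\Big(\sum_r u_{r,r+1}\Big)\qquad\text{and}\qquad e_\mu=\frac{1}{|U|}\sum_{u\in U}\psi_\mu(u)^{-1}u,$$
where $r$ runs over the indices for which $r$ and $r+1$ lie in the same block. The \emph{degenerate Whittaker space} of $V\in\cC$ is
$$W_\mu(V)=V_n/\langle uv-\psi_\mu(u)v\ :\ u\in U,\ v\in V_n\rangle\ \cong\ e_\mu V_n.$$
The functor $W_\mu$ is exact. It depends only on the sequence of nonzero parts of $\mu$, so the notation also makes sense for compositions of any length.

The module $e_\mu RG_ne_\nu$ is free. It has one basis element $e_\mu ge_\nu$ for each double coset $UgU$ such that $\psi_\mu(u)=\psi_\nu(g^{-1}ug)$ for all $u\in U\cap gUg^{-1}$. In particular, its formation commutes with change of the ring $R$. Let
$$\cH_n=e_{(n)}RG_ne_{(n)}$$
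be the \emph{Gelfand-Graev Hecke algebra}. It is commutative over $\C$, hence over $\Z[1/p,\zeta_p]$, and hence over $R$. By \cite[Section 3]{Th}, its double coset basis can be written
\begin{equation}\label{Tf}
\{T_f\ :\ f\in\F_q[t]\text{ is monic of degree }n,\ f(0)\neq 0\}.
\end{equation}
Since $e_\mu$ is the product of $e_{(\mu_1)}\otimes\cdots\otimes e_{(\mu_N)}$ and the averaging idempotent of $U_\mu$, we have, as in \cite[Section 6]{Th}, a commutative subalgebra
\begin{equation}\label{Levi}
\cL_\mu=e_\mu RL_\mu e_\mu\cong\cH_{\mu_1}\otimes\cdots\otimes\cH_{\mu_N}
\end{equation}
of $e_\mu RG_ne_\mu$.

\vspace{.4cm}

\noindent\textbf{Symmetric Laurent polynomials.} Make the usual choices, once for all $n$, that embed $\bar\F_q^*$ in $\C^*$ and index Lusztig series by semisimple classes. A semisimple class of $G_n$ is a multiset $s$ of $n$ elements of $\bar\F_q^*$ that is stable under $z\mapsto z^q$. The Lusztig series of $s$ contains exactly one irreducible complex module $V_s$ with $W_{(n)}(V_s)\neq 0$, and this space is a line. Write $h(s)$ for the scalar by which $h\in\cH_n$ acts on it. Let $\bar\Z$ be the ring of algebraic integers.

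\begin{theorem}[Li and Shotton \cite{Li,LS}]\label{LS}
Let $R=\bar\Z[1/p]$. The map $h\mapsto(s\mapsto h(s))$ identifies $\cH_n$ with the $R$-span of the Brauer characters of the $\bar\F_qG_n$-modules.
\end{theorem}

This is the main theorem of \cite{LS} for $\GL_n$, which has no bad primes. Every simple $\bar\F_qG_n$-module is the restriction of a rational module \cite{St}, so the span in question consists of the functions obtained by evaluating symmetric Laurent polynomials at $s$. Hence, for every $\bar\Z[1/p]$-algebra $R$, there is a surjection
\begin{equation}\label{pi}
\pi_n:\Lambda_n=R[y_1^{\pm1},\ldots,y_n^{\pm1}]^{S_n}\longrightarrow\cH_n.
\end{equation}

\section{A bialgebra from the degenerate Whittaker spaces}

For $V\in\cC$, let
$$W(V)=\bigoplus_{\mu\in\Z_{\geq0}^N}W_\mu(V).$$
Suppose $\mu=\alpha+\beta$ has size $n$. Let $I(\alpha,\beta)\subseteq\{1,\ldots,n\}$ consist of the last $\alpha_i$ elements of the $i$th block of $\mu$, for each $i$. For example, if $\alpha=(1,0,2)$ and $\beta=(2,1,1)$, then the blocks are $\{1,2,3\}$, $\{4\}$, $\{5,6,7\}$, and $I(\alpha,\beta)=\{3,6,7\}$.

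The following theorem is the Leibniz rule of \cite{BZ,Ze}, in a form that keeps track of associativity.

\begin{theorem}\label{Leibniz}
The inclusions of the summands of (\ref{HC}) indexed by the subspaces $Y_{I(\alpha,\beta)}$ induce a natural isomorphism
$$\bigoplus_{\alpha+\beta=\mu}W_\alpha(V)\otimes W_\beta(V')\longrightarrow W_\mu(V\circ V').$$
These isomorphisms make $W$ an exact monoidal functor from $\cC$ to $R$-modules.
\end{theorem}

\begin{proof}
Each $U$-orbit of subspaces of $X=\F_q^n$ contains exactly one $Y_I$. Let $J$ be the complement of $I$, and let $U_I$ be the stabilizer of $Y_I$ in $U$. Then $W_\mu(V\circ V')$ is the direct sum over $I$ of the $(U_I,\psi_\mu)$-coinvariants of $V(Y_I)\otimes V'(X/Y_I)$.

The group $U_I$ acts through the surjection $U_I\rightarrow U_{|I|}\times U_{|J|}$ that extracts the $I\times I$ and $J\times J$ submatrices. The kernel consists of the elements of $U$ whose off-diagonal entries lie in $I\times J$. The coinvariants vanish unless $\psi_\mu$ is trivial on this kernel, that is, unless no block contains a pair $r\in I$, $r+1\in J$. This condition says that $I=I(\alpha,\beta)$ for some $\alpha+\beta=\mu$. In that case the restriction of $\psi_\mu$ to $U_I$ is the pullback of $\psi_\alpha\otimes\psi_\beta$, so the coinvariants are $W_\alpha(V)\otimes W_\beta(V')$.

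For three factors, consider the two resulting maps
$$W_\alpha(V)\otimes W_\beta(V')\otimes W_\gamma(V'')\longrightarrow W_{\alpha+\beta+\gamma}(V\circ V'\circ V'').$$
Both are induced by the inclusion of the summand indexed by $Y_I\subseteq Y_{I'}$, where $I$ contains the last $\alpha_i$ and $I'$ contains the last $\alpha_i+\beta_i$ elements of the $i$th block. They are therefore equal. The unit axioms are immediate.
\end{proof}

The next result is also classical (compare \cite{Ze,Ja}). The proof is included to show that it works over $R$.

\begin{theorem}\label{faithful}
If $V$ is a nonzero $RG_n$-module, then $W_\mu(V)\neq 0$ for some composition $\mu$ of $n$.
\end{theorem}

\begin{proof}
Let $Q_n=G_{n-1}\ltimes\F_q^{n-1}$ be the group of invertible matrices with last row $(0,\ldots,0,1)$. We show by induction that every nonzero $RQ_n$-module contains a nonzero $\psi_\mu$-eigenvector of $U_n$ for some $\mu$. This is clear for $n=1$.

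For $n>1$, decompose the module into eigenspaces for $\F_q^{n-1}$. The group $G_{n-1}$ permutes the nontrivial characters transitively. Hence there is a nonzero eigenspace either for the trivial character or for $z\mapsto\psi(z_{n-1})$. Both characters are fixed by $Q_{n-1}\subseteq G_{n-1}$. Apply the induction hypothesis to this eigenspace and use $U_n=U_{n-1}\ltimes\F_q^{n-1}$.
\end{proof}

Let
$$\cS_n=\bigoplus_{|\mu|=|\nu|=n}e_\mu RG_ne_\nu,$$
with multiplication given by that of matrices indexed by weights. If $E_n=\bigoplus_{|\mu|=n}RG_ne_\mu$, then in degree $n$ we have $W=\Hom_{G_n}(E_n,-)$. Thus $\cS_n=\End_{G_n}(E_n)^{\mathrm{op}}$ is the algebra of natural endomorphisms of $W$ in degree $n$. Define
$$A_{\mu\nu}=(e_\mu RG_ne_\nu)^*,\qquad A_n=\cS_n^*=\bigoplus_{|\mu|=|\nu|=n}A_{\mu\nu},\qquad A=A(N)=\bigoplus_{n\geq0}A_n.$$
Since $\cS_n$ is free of finite rank, $A_n$ is a coalgebra, and right $A_n$-comodules are the same as left $\cS_n$-modules. If $V$ has degree $n$, $v\in W(V)$ and $\xi\in W(V)^*$, then the \emph{matrix coefficient} $[\xi,v]\in A_n$ is the functional $s\mapsto\xi(sv)$.

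\begin{theorem}\label{bialgebra}
The formula
\begin{equation}\label{product}
[\xi,v]\,[\xi',v']=[\xi\otimes\xi',v\otimes v'],
\end{equation}
in which the right side is a matrix coefficient of $V\circ V'$, makes $A$ a coquasitriangular bialgebra. The functor $W$ is an exact braided monoidal functor from $\cC$ to $A$-comodules. For $n\leq N$, it is an equivalence between $RG_n$-modules and $A_n$-comodules.
\end{theorem}

\begin{proof}
Let $V$ and $V'$ have degrees $a$ and $b$. Evaluating at the regular modules shows that the natural endomorphisms of $(V,V')\mapsto W(V)\otimes W(V')$ form the algebra $\cS_a\otimes\cS_b$. Theorem \ref{Leibniz} therefore gives unital algebra homomorphisms
$$\Delta_{a,b}:\cS_{a+b}\longrightarrow\cS_a\otimes\cS_b,$$
which are coassociative and counital. Their duals define an associative product on $A$ that is a map of coalgebras and satisfies (\ref{product}). Its unit is $1\in A_0=R$. By construction, the isomorphisms of Theorem \ref{Leibniz} are maps of comodules.

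In the same way, $W(c_{V,V'})$ is the action of a unit $\cR_{a,b}\in\cS_a\otimes\cS_b$ followed by the flip of the two tensor factors. Put $r(x,x')=(x\otimes x')(\cR_{a,b})$ for $x\in A_a$ and $x'\in A_b$. The form $r$ is convolution invertible, and the hexagon identities make it multiplicative in each variable. Since $W(c_{V,V'})$ commutes with $\cS_{a+b}$, we have, in Sweedler's notation,
\begin{equation}\label{rform}
\sum r(x_{(1)},x'_{(1)})\,x_{(2)}x'_{(2)}=\sum x'_{(1)}x_{(1)}\,r(x_{(2)},x'_{(2)}).
\end{equation}
Hence $r$ is a coquasitriangular structure for which $W$ is braided.

If $n\leq N$, then every composition of $n$ is the sequence of nonzero parts of a weight. By Theorem \ref{faithful}, the finitely generated projective module $E_n$ is a generator. The last assertion is now Morita's theorem.
\end{proof}

\noindent\textbf{Remarks.} The construction commutes with change of $R$. For $n\leq N$, the equivalence identifies all the groups $\mathrm{Ext}^i_{RG_n}(V,V')$ with the corresponding groups for $A_n$-comodules. For $n>N$, the category of $A_n$-comodules is the quotient of the category of $RG_n$-modules by the modules that $W$ annihilates.

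\section{A basis of $A(N)$ indexed by matrices of polynomials}

Let
$$B=A(1)=\bigoplus_{n\geq0}B_n,\qquad\text{where}\quad B_n=\cH_n^*.$$
If $s$ and $s'$ are semisimple classes of $G_a$ and $G_b$, then all constituents of $V_s\circ V_{s'}$ lie in the Lusztig series of the union $s\cup s'$. Thus, when $N=1$ and $R=\bar\Z[1/p]$,
$$(\Delta_{a,b}h)(s,s')=h(s\cup s'),\qquad\text{for } h\in\cH_{a+b}.$$
It follows that $B$ is commutative over $\bar\Z[1/p]$, hence over its subring $\Z[1/p,\zeta_p]$, and hence over every $R$. It also follows that
\begin{equation}\label{piDelta}
\Delta_{a,b}\circ\pi_{a+b}=(\pi_a\otimes\pi_b)|_{\Lambda_{a+b}},\qquad\text{where}\quad\Lambda_{a+b}\subseteq\Lambda_a\otimes\Lambda_b.
\end{equation}

For $1\leq i,j\leq N$, let
$$B^{ij}=\bigoplus_{n\geq0}A_{n\eps_i,n\eps_j}\subseteq A.$$
For weights that are multiples of a single unit vector, the isomorphism of Theorem \ref{Leibniz} is the one for $N=1$. So $B^{ij}$ is a subalgebra isomorphic to $B$. Let $\{x_{ij}(f)\}$ be the basis of $B^{ij}$ that is dual to the bases (\ref{Tf}). In particular, $x_{ij}(1)=1$.

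\begin{theorem}\label{PBW}
Multiplication in lexicographic order,
$$B^{11}\otimes B^{12}\otimes\cdots\otimes B^{1N}\otimes B^{21}\otimes\cdots\otimes B^{NN}\longrightarrow A,$$
is bijective. Consequently, $A_{\mu\nu}$ has the basis
$$\Big\{x_{11}(f_{11})x_{12}(f_{12})\cdots x_{NN}(f_{NN})\ :\ \sum_j\deg f_{ij}=\mu_i,\ \sum_i\deg f_{ij}=\nu_j\Big\},$$
where the $f_{ij}\in\F_q[t]$ are monic and $f_{ij}(0)\neq 0$.
\end{theorem}

\noindent\textbf{Remark.} For $\mu=\nu$, these matrices of polynomials also index the double coset basis of $e_\mu RG_ne_\mu$ \cite[Section 3]{Th}. The proof below does not compare the two bases.

\begin{proof}
Write $A_{\mu\bullet}=\bigoplus_\nu A_{\mu\nu}$ and $A_{\bullet\nu}=\bigoplus_\mu A_{\mu\nu}$. We show that multiplication gives bijections
\begin{enumerate}
\item[(a)] $A_{\bullet,\nu_1\eps_1}\otimes\cdots\otimes A_{\bullet,\nu_N\eps_N}\longrightarrow A_{\bullet\nu}$,
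\item[(b)] $A_{\mu_1\eps_1,\bullet}\otimes\cdots\otimes A_{\mu_N\eps_N,\bullet}\longrightarrow A_{\mu\bullet}$.
\end{enumerate}

(a) Let $\Gamma_\nu=RG_ne_\nu$, and let $v_\nu\in W_\nu(\Gamma_\nu)$ be the class of $e_\nu$. Since $W_\mu(\Gamma_\nu)=e_\mu RG_ne_\nu$, the map $\xi\mapsto[\xi,v_\nu]$ is a bijection $W(\Gamma_\nu)^*\rightarrow A_{\bullet\nu}$. Transitivity of induction gives
$$\Gamma_\nu\cong\Gamma_{\nu_1\eps_1}\circ\cdots\circ\Gamma_{\nu_N\eps_N}.$$
This isomorphism sends $e_\nu$ to the tensor product of the generators, in the summand indexed by the standard flag. Under Theorem \ref{Leibniz}, the vector $v_\nu$ therefore corresponds to $v_{\nu_1\eps_1}\otimes\cdots\otimes v_{\nu_N\eps_N}$. Now (a) follows from (\ref{product}).

(b) Let $\Gamma^\mu$ be the module of functions $\phi:G_n\rightarrow R$ with $\phi(ug)=\psi_\mu(u)\phi(g)$ for $u\in U$, on which $G_n$ acts by right translation. Evaluation at $1$ is a functional $\xi_\mu$ on $W_\mu(\Gamma^\mu)$. For $\phi\in e_\nu\Gamma^\mu$, the value of $[\xi_\mu,\phi]$ at $e_\mu ge_\nu$ is $\phi(g)$. Thus $v\mapsto[\xi_\mu,v]$ is a bijection $W(\Gamma^\mu)\rightarrow A_{\mu\bullet}$.

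Transitivity gives $\Gamma^\mu\cong\Gamma^{\mu_1\eps_1}\circ\cdots\circ\Gamma^{\mu_N\eps_N}$. Under this isomorphism, $\xi_\mu$ is the product of the evaluations on the summand of the standard flag, and it vanishes on all other summands. So $\xi_\mu$ corresponds to $\xi_{\mu_1\eps_1}\otimes\cdots\otimes\xi_{\mu_N\eps_N}$, and (b) follows from (\ref{product}).

Both weights are additive under multiplication. Taking the part of (a) whose first weight is a multiple of $\eps_i$ gives
\begin{equation}\label{row}
B^{i1}_{\nu_1}\otimes\cdots\otimes B^{iN}_{\nu_N}\cong A_{|\nu|\eps_i,\nu}.
\end{equation}
Substituting this in (b) proves the theorem.
\end{proof}

The algebra $\cL_\nu$ acts on $A_{\bullet\nu}$ by $h\cdot[\xi,v]=[\xi,hv]$. On the summand of a Harish-Chandra product indexed by the standard flag, $L_\nu$ acts one factor at a time. Hence, under (\ref{Levi}) and (\ref{row}),
\begin{equation}\label{factorwise}
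(h_1\otimes\cdots\otimes h_N)\cdot(b_1\cdots b_N)=(h_1\cdot b_1)\cdots(h_N\cdot b_N),\qquad b_j\in B^{ij}_{\nu_j}.
\end{equation}
Here $\cH_n$ acts on $B_n=\cH_n^*$ by the dual of multiplication. Since $\cH_n$ is commutative, its left and right actions agree.

\section{Commutation relations in $A(N)$}

\noindent\textbf{The braiding on weight spaces.} Abbreviate $W(c_{V,V'})$ to $c$.

\begin{theorem}\label{triangular}
For all weights $\alpha$ and $\beta$ there is a unit $\rho_{\alpha\beta}\in\cL_\alpha\otimes\cL_\beta$ such that, for all $v\in W_\alpha(V)$ and $v'\in W_\beta(V')$,
$$c(v\otimes v')-\mathrm{flip}\big(\rho_{\alpha\beta}(v\otimes v')\big)\ \in\bigoplus_{\substack{\alpha'+\beta'=\alpha+\beta\\ \alpha'\rhd\alpha}}W_{\beta'}(V')\otimes W_{\alpha'}(V).$$
If $\alpha_i\beta_i=0$ for all $i$, then $\rho_{\alpha\beta}=q^d$, where $d=\sum_{i<j}\alpha_i\beta_j$.
\end{theorem}

\begin{proof}
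Let $\mu=\alpha+\beta$, let $F$ be the standard flag of type $\mu$, let $I=I(\alpha,\beta)$, and let $J$ be the complement of $I$. Represent $v$ and $v'$ by vectors in the images of $e_\alpha$ and $e_\beta$. By (\ref{braid}), $c(v\otimes v')$ is a sum over the complements $Z$ of $Y_I$.

Since $U$ stabilizes $F$, the proof of Theorem \ref{Leibniz} shows that the term indexed by $Z$ lies in $W_{\beta'}(V')\otimes W_{\alpha'}(V)$, where
$$\beta'_1+\cdots+\beta'_i=\dim(Z\cap F_i)\leq\dim F_i-\dim(Y_I\cap F_i)=\beta_1+\cdots+\beta_i.$$
So $\alpha'\unrhd\alpha$. Equality holds exactly when $Z=(1+\phi)Y_J$ for a linear map $\phi:Y_J\rightarrow Y_I$, extended by zero on $Y_I$, that preserves $F$.

The element $1+\phi$ acts trivially on $Y_I$ and on $\F_q^n/Y_I$. The term indexed by $(1+\phi)Y_J$ is therefore the class of $(1+\phi)(v'\otimes v)$, where $v'\otimes v$ is placed in the summand indexed by $Y_J$. Write $\phi=\phi_0+\phi_+$, with $\phi_0$ block diagonal and $\phi_+$ strictly block upper triangular. Then $1+\phi=(1+\phi_+)(1+\phi_0)$. There are $q^d$ choices for $\phi_+$, and each $1+\phi_+\in U_\mu$ acts trivially on $W_\mu$.

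By the Bruhat decomposition of $L_\mu$, we can write $1+\phi_0=uwg$. Here $u\in U\cap L_\mu$, the element $g\in L_\mu$ stabilizes $Y_J$, and $w\in L_\mu$ is a permutation that is increasing on $I$ and on $J$. Let $l'\in L_\beta$ and $l\in L_\alpha$ be the maps that $g$ induces on $Y_J$ and $\F_q^n/Y_J$. The class of $(1+\phi_0)(v'\otimes v)$ is
$$\psi_\mu(u)\,(e_\beta l'v')\otimes(e_\alpha lv)\qquad\text{if } wJ=I(\beta,\alpha),$$
and is zero otherwise. Summing over $\phi$ gives an element $\rho_{\alpha\beta}\in\cL_\alpha\otimes\cL_\beta$ that does not depend on $V$ or $V'$. If $\alpha_i\beta_i=0$ for all $i$, then $\phi_0=0$ and $J=I(\beta,\alpha)$, so $\rho_{\alpha\beta}=q^d$.

Finally, let $V$ and $V'$ be the regular modules. Then $\mathrm{flip}\circ c$ is a block triangular automorphism of a free $R$-module of finite rank, so each diagonal block has invertible determinant. The algebra $\cL_\alpha\otimes\cL_\beta$ acts faithfully on $W_\alpha(V)\otimes W_\beta(V')$. By the Cayley-Hamilton theorem, $\rho_{\alpha\beta}$ is a unit of this algebra.
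\end{proof}

\noindent\textbf{Leading terms of products.} For an $N\times N$ matrix $m=(m_{ij})$ of nonnegative integers, let
$$A[m]=\bigotimes_{i,j}B^{ij}_{m_{ij}},\qquad\cH[m]=\bigotimes_{i,j}\cH_{m_{ij}},\qquad\tau(m)=\sum_{i,j}ij\,m_{ij}.$$
By Theorem \ref{PBW}, $A=\bigoplus_mA[m]=B^{\otimes N^2}$ as $R$-modules, and $\cH[m]$ acts on $A[m]$. Let $\mathrm{com}:A\otimes A\rightarrow A$ denote the commutative product of $B^{\otimes N^2}$.

\begin{theorem}\label{leading}
For all $m$ and $m'$ there is a unit $\theta\in\cH[m]\otimes\cH[m']$ such that, for $a\in A[m]$ and $a'\in A[m']$,
$$aa'-\mathrm{com}\big(\theta\cdot(a\otimes a')\big)\ \in\bigoplus_{\tau(m'')<\tau(m)+\tau(m')}A[m''].$$
\end{theorem}

\begin{proof}
Let $i\geq i'$, and take
$$\xi\in W_{n\eps_i}(V)^*,\qquad\xi'\in W_{n'\eps_{i'}}(V')^*,\qquad v\in W_\alpha(V),\qquad v'\in W_\beta(V'),$$
where $V$ and $V'$ have degrees $n$ and $n'$. The only weight $\gamma\unlhd n\eps_i$ supported on $\{i',i\}$ is $n\eps_i$. So Theorem \ref{triangular} gives $(\xi'\otimes\xi)\circ c=(\xi\otimes\xi')\circ\rho_{n\eps_i,n'\eps_{i'}}$. Since $c$ commutes with $\cS_{n+n'}$,
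\begin{equation}\label{RTT}
\big[(\xi\otimes\xi')\circ\rho_{n\eps_i,n'\eps_{i'}},\ v\otimes v'\big]=\big[\xi'\otimes\xi,\ c(v\otimes v')\big].
\end{equation}
The rest of the proof has three steps.

(a) \emph{Different rows.} If $i>i'$, then $\rho_{n\eps_i,n'\eps_{i'}}=1$. Let $z\in A_{n\eps_i,\alpha}$ and $z'\in A_{n'\eps_{i'},\beta}$, and write $\rho_{\alpha\beta}\cdot(z\otimes z')=\sum_sz_s\otimes z'_s$. By (\ref{RTT}) and Theorem \ref{triangular},
$$zz'-\sum_sz'_sz_s\ \in\sum_{\substack{\alpha'+\beta'=\alpha+\beta\\ \alpha'\rhd\alpha}}A_{n'\eps_{i'},\beta'}\,A_{n\eps_i,\alpha'}.$$
For each term on the right, (\ref{height}) gives
$$\big(i\,\hgt(\alpha')+i'\,\hgt(\beta')\big)-\big(i\,\hgt(\alpha)+i'\,\hgt(\beta)\big)=(i-i')\big(\hgt(\alpha')-\hgt(\alpha)\big)<0.$$

(b) \emph{The same row.} Let $i=i'$, $\alpha=n\eps_j$ and $\beta=n'\eps_{j'}$, with $j<j'$. Then Theorem \ref{triangular} gives $c(v\otimes v')=q^{nn'}v'\otimes v$. Let $b\in B^{ij}_n$ and $b'\in B^{ij'}_{n'}$. View $\rho_{n\eps_i,n'\eps_i}$ as a unit of $\cH_n\otimes\cH_{n'}$, and write $\rho_{n\eps_i,n'\eps_i}\cdot(b\otimes b')=\sum_sb_s\otimes b'_s$. Then (\ref{RTT}) becomes the exact relation
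$$b'b=q^{-nn'}\sum_sb_sb'_s.$$

(c) \emph{Sorting.} To a sequence of factors $z_s\in A_{n_s\eps_{i_s},\alpha_s}$ attach the number $\sum_si_s\,\hgt(\alpha_s)$. If the row indices $i_s$ weakly increase, then the product of the factors lies in the sum of those $A[m'']$ for which $\tau(m'')$ equals this number.

We may assume that $a$ and $a'$ are each a product of $N$ factors, one from each row. The number attached to the resulting $2N$ factors of $aa'$ is $\tau(m)+\tau(m')$. Use (a) to move every row of $a'$ to the left of the rows of $a$ that have larger index. At each exchange, the correction terms have a smaller number, and later exchanges cannot increase it. The remaining term is obtained by applying some $\rho_{\alpha\beta}$, which acts as a unit of $\cH[m]\otimes\cH[m']$ by (\ref{factorwise}).

Now sort each row by (b). This applies further units of $\cH[m]\otimes\cH[m']$, and leaves the two factors from each $B^{ij}$ next to each other. Let $\theta$ be the product of all the units that were applied.
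\end{proof}

For example, let $V=V'$ be the trivial module of $G_1$. Then $W(V)$ has a basis $v_1,\ldots,v_N$, with $v_i$ of weight $\eps_i$. The module $V\circ V$ has a basis indexed by the lines in $\F_q^2$, and the braiding sends each line to the sum of the others. For $j<j'$, this gives
\begin{gather*}
c(v_j\otimes v_j)=-v_j\otimes v_j,\qquad c(v_j\otimes v_{j'})=q\,v_{j'}\otimes v_j,\\
c(v_{j'}\otimes v_j)=v_j\otimes v_{j'}+(q-1)\,v_{j'}\otimes v_j.
\end{gather*}
For $i<i'$ and $j<j'$, the coefficients $t_{ij}=[v_i^*,v_j]$ therefore satisfy
\begin{gather*}
t_{ij}t_{ij'}=-q\,t_{ij'}t_{ij},\qquad t_{i'j}t_{ij}=-t_{ij}t_{i'j},\qquad t_{i'j}t_{ij'}=q\,t_{ij'}t_{i'j},\\
t_{i'j'}t_{ij}=t_{ij}t_{i'j'}+(q-1)\,t_{ij'}t_{i'j}.
\end{gather*}
These are the relations of the two-parameter quantum matrices of \cite{Ta2}, with parameters $-q^{-1}$ and $-1$. Over a field, Theorem \ref{PBW} and the next theorem show that the ordered monomials in the $t_{ij}$ are linearly independent, so there are no further relations.

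\begin{theorem}\label{domain}
If $R$ is an integral domain, then $A(N)$ is a domain.
\end{theorem}

\begin{proof}
Since $A$ is free and commutes with change of rings, we may assume that $R=k$ is an algebraically closed field. Extend $\Z[1/p,\zeta_p]\rightarrow k$ to $\bar\Z[1/p]$, so that the maps (\ref{pi}) are defined. We will
\begin{enumerate}
\item[(a)] embed $B$ in a polynomial ring,
\item[(b)] show that the algebras $\cH_n$ act triangularly with respect to monomials,
\item[(c)] compute the leading form of a product in $A$.
\end{enumerate}

(a) Let $D$ be the space of functionals on $k[y^{\pm1}]$ that vanish on a nonzero ideal. It has a basis $\{b_{z,r}: z\in k^*,\ r\geq0\}$, where $b_{z,r}$ takes the coefficient of $(y-z)^r$ in the Taylor expansion at $z$. Restricting tensor products of functionals to symmetric tensors gives a map $\Sym^n(D)\rightarrow\Lambda_n^*$.

Let $0\neq f\in k[y^{\pm1}]$ and $C=k[y^{\pm1}]/(f)$. A linear splitting of $k[y^{\pm1}]\rightarrow C$ shows that $\Lambda_n\rightarrow(C^{\otimes n})^{S_n}$ is surjective. The dual of $(C^{\otimes n})^{S_n}$ is $\Sym^n(C^*)$, and $D$ is the union of the spaces $C^*$. Therefore $\Sym^n(D)\rightarrow\Lambda_n^*$ is injective. Its image consists of the functionals that vanish on $\Lambda_n\cap(f(y_1),\ldots,f(y_n))$ for some $f\neq0$.

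Let $\mathfrak{a}=\ker\pi_n$. The ring $P=k[y_1^{\pm1},\ldots,y_n^{\pm1}]$ is a finite module over the noetherian ring $\Lambda_n$. By the Artin-Rees lemma, $\mathfrak{a}^eP\cap\Lambda_n\subseteq\mathfrak{a}$ for some $e$. The ideal $\mathfrak{a}^eP$ has finite codimension in $P$, so it contains $f(y_1),\ldots,f(y_n)$ for some $f\neq0$. Hence $B_n=(\Lambda_n/\mathfrak{a})^*\subseteq\Sym^n(D)$. By (\ref{piDelta}), these inclusions make $B$ a subalgebra of the polynomial ring $\Sym(D)=k[b_{z,r}]$.

(b) Let $b=b_{z_1,r_1}\cdots b_{z_n,r_n}$ and $h\in\Lambda_n$. Multiplying Taylor series gives
\begin{equation}\label{Taylor}
h\cdot b=h(z_1,\ldots,z_n)\,b+b^-,
\end{equation}
where $b^-$ is a combination of monomials with the same multiset $\{z_1,\ldots,z_n\}$ and a smaller value of $r_1+\cdots+r_n$. Distinct multisets give distinct characters of $\Lambda_n$. Since $B_n$ is a $\Lambda_n$-submodule of $\Sym^n(D)$, it is homogeneous for the grading by multisets.

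(c) By (a), the commutative algebra $(A,\mathrm{com})$ is a subalgebra of the polynomial ring in variables $b^{ij}_{z,r}$. Let $\Omega$ be the free abelian group on symbols $[i,j,z]$, with any total order compatible with addition. Order $\Z\times\Omega\times\Z$ lexicographically, and set
$$\deg(b^{ij}_{z,r})=(ij,\ [i,j,z],\ r).$$
By (b), $A$ is homogeneous for the first two components of this grading. The second component determines the summand $A[m]$, and the first is then $\tau(m)$.

Let $a,a'\in A$ be nonzero, and let $a_0\in A[m]$ and $a'_0\in A[m']$ be their highest components for the $(\Z\times\Omega)$-grading. The units of Theorem \ref{leading} preserve this grading on each factor. Thus $aa'$ equals $\mathrm{com}(\theta\cdot(a_0\otimes a'_0))$ plus terms of lower $(\Z\times\Omega)$-degree.

Let $\mathrm{in}(\cdot)$ denote the highest form for the full grading. By (\ref{Taylor}),
$$\mathrm{com}\big(\theta\cdot(a_0\otimes a'_0)\big)=\lambda\,\mathrm{in}(a_0)\,\mathrm{in}(a'_0)+\text{terms of lower degree},$$
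where $\lambda$ is an eigenvalue of $\theta$ on $A[m]\otimes A[m']$. Since $\theta$ is a unit, $\lambda\neq0$. The product $\mathrm{in}(a_0)\,\mathrm{in}(a'_0)$ is taken in a polynomial ring, so it is nonzero. Therefore $aa'\neq0$.
\end{proof}

\section{Quantum determinants and the antipode}

In this section $R=k$ is an algebraically closed field whose characteristic is not $p$.

Let $g\in A$ be group-like. Then $g$ lies in some $A_a$ and is an algebra homomorphism $\cS_a\rightarrow k$. Hence $(g\otimes\mathrm{id})(\cR_{a,n})$ is a unit of $\cS_n$ for every $n$, and the maps
$$x\mapsto\sum r(g,x_{(1)})x_{(2)}\qquad\text{and}\qquad x\mapsto\sum x_{(1)}r(g,x_{(2)})$$
are bijections of $A$. It follows from (\ref{rform}) that $gA=Ag$. By Theorem \ref{domain}, the group-like elements form an Ore set of non-zero-divisors. Let
$$\cO=\cO(N)=A\big[g^{-1}\ :\ g\text{ is group-like}\big]\ \supseteq\ A.$$
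The coproduct and counit extend to $\cO$, making each $g^{-1}$ group-like. Call an $\cO$-comodule \emph{polynomial of degree $n$} if its matrix coefficients lie in $A_n$.

For a comodule $M$ with basis $v_1,v_2,\ldots$, write the coaction as $v_j\mapsto\sum_iv_i\otimes t_{ij}$, and call $T^M=(t_{ij})$ the \emph{coefficient matrix} of $M$. Recall that a $kG_d$-module is \emph{cuspidal} if it has no nonzero vector fixed by the unipotent radical of a proper parabolic subgroup.

\begin{theorem}\label{det}
If $\sigma$ is a simple cuspidal $kG_d$-module, then the coefficient matrix of $W(\sigma)$ is an $N\times N$ matrix that is invertible over $\cO$.
\end{theorem}

\begin{proof}
Since $\psi_\mu$ is trivial on $U_\mu$, we have $W_\mu(\sigma)=0$ whenever $\mu$ has more than one nonzero part. By Theorem \ref{faithful}, $W_{(d)}(\sigma)\neq0$. This space is a simple module for the commutative algebra $\cH_d$, so it is a line. Fix a vector spanning it, and let $v_i$ be its copy in weight $d\eps_i$. Then $v_1,\ldots,v_N$ is a basis of $M=W(\sigma)$.

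Put $Q=q^{d^2}$. By Theorem \ref{triangular}, there are $\kappa\in k^*$ and $\eta\in k$ such that, for $i<j$,
\begin{gather*}
c(v_i\otimes v_i)=\kappa\,v_i\otimes v_i,\qquad c(v_i\otimes v_j)=Q\,v_j\otimes v_i,\\
c(v_j\otimes v_i)=v_i\otimes v_j+\eta\,v_j\otimes v_i.
\end{gather*}
The constants do not depend on $i$ and $j$, because they describe the action of $c_{\sigma,\sigma}$ on $W_{(2d)}(\sigma\circ\sigma)$ and on $W_{(d,d)}(\sigma\circ\sigma)$.

The submodule $K=\ker(c_{\sigma,\sigma}-\kappa)$ of $\sigma\circ\sigma$ is nonzero, since $W_{(2d)}(K)\neq0$. By Frobenius reciprocity, the $U_{(d,d)}$-coinvariants of $K$ map onto the simple module $\sigma\otimes\sigma$. So $W_{(d,d)}(K)\neq0$. This means that $c-\kappa$ is singular on the span of $v_i\otimes v_j$ and $v_j\otimes v_i$, where it therefore has rank one. Thus $M\otimes M$ has the subcomodules
\begin{align*}
\ker(c-\kappa)&=\mathrm{span}\{v_i\otimes v_i\}+\mathrm{span}\{v_i\otimes v_j+\kappa\,v_j\otimes v_i\ :\ i<j\},\\
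\mathrm{im}(c-\kappa)&=\mathrm{span}\{v_i\otimes v_j-\kappa^{-1}Q\,v_j\otimes v_i\ :\ i<j\}.
\end{align*}

For a sequence $\mathbf{i}=(i_1,\ldots,i_N)$ in $\{1,\ldots,N\}$, let $v_{\mathbf{i}}=v_{i_1}\otimes\cdots\otimes v_{i_N}$. If $\mathbf{i}$ is a permutation with $\inv(\mathbf{i})$ inversions, put
$$\omega_{\mathbf{i}}=(-\kappa^{-1}Q)^{\inv(\mathbf{i})}\qquad\text{and}\qquad\omega'_{\mathbf{i}}=(-\kappa^{-1})^{\inv(\mathbf{i})}.$$
Otherwise put $\omega_{\mathbf{i}}=\omega'_{\mathbf{i}}=0$. The tensors in $M^{\otimes N}$ that lie in $\mathrm{im}(c-\kappa)$ in every pair of adjacent positions are the multiples of $\sum\omega_{\mathbf{i}}v_{\mathbf{i}}$. The functionals that vanish on $\ker(c-\kappa)$ in every pair of adjacent positions are the multiples of $v_{\mathbf{i}}\mapsto\omega'_{\mathbf{i}}$.

We have found a one-dimensional subcomodule and a one-dimensional quotient of $M^{\otimes N}$. Hence there are group-like elements $\det_\sigma$ and $\det'_\sigma$ such that
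$$\sum_{\mathbf{j}}t_{i_1j_1}\cdots t_{i_Nj_N}\,\omega_{\mathbf{j}}=\omega_{\mathbf{i}}\,{\det}_\sigma\qquad\text{and}\qquad\sum_{\mathbf{i}}\omega'_{\mathbf{i}}\,t_{i_1j_1}\cdots t_{i_Nj_N}=\omega'_{\mathbf{j}}\,{\det}'_\sigma.$$
In the first identity take $\mathbf{i}=(i,1,\ldots,\widehat{l},\ldots,N)$, where the hat indicates omission. This gives elements $z_{jl}\in A$ with
$$\sum_jt_{ij}z_{jl}=\delta_{il}\,(-\kappa^{-1}Q)^{l-1}\,{\det}_\sigma,$$
so $T^M$ has a right inverse over $\cO$. Taking $\mathbf{j}=(1,\ldots,\widehat{l},\ldots,N,j)$ in the second identity gives a left inverse in the same way.
\end{proof}

\begin{theorem}\label{Hopf}
The bialgebra $\cO(N)$ is a Hopf algebra. For $n\leq N$, the functor $W$ is an equivalence between $kG_n$-modules and polynomial $\cO(N)$-comodules of degree $n$. It takes Harish-Chandra products to tensor products.
\end{theorem}

\begin{proof}
Since $A$ is a sub-bialgebra of $\cO$, the assertions about $W$ follow from Theorem \ref{bialgebra}. To construct the antipode, we show that
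\begin{enumerate}
\item[(a)] every simple $A$-comodule has a coefficient matrix that is invertible over $\cO$,
\item[(b)] the inclusion $A\rightarrow\cO$ is convolution invertible,
\item[(c)] the identity map of $\cO$ is convolution invertible.
\end{enumerate}

(a) Since $E_n$ is projective, every simple $\cS_n$-module has the form $W(L)$ for a simple $kG_n$-module $L$. Choose a composition $\mu$ of $n$, with as many parts as possible, such that $L^{U_\mu}\neq0$. Every composition factor of the $L_\mu$-module $L^{U_\mu}$ is then an outer tensor product of simple cuspidal modules. Harish-Chandra induction is both left and right adjoint to $L\mapsto L^{U_\mu}$. Therefore $L$ is a submodule of one product $\sigma_1\circ\cdots\circ\sigma_s$ of simple cuspidal modules, and a quotient of another.

We have $T^{M\otimes M'}=(T^M\otimes1)(1\otimes T^{M'})$. By Theorem \ref{det}, the comodules attached to both products therefore have invertible coefficient matrices. In suitable bases, these matrices have the forms
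$$\begin{pmatrix}T^{W(L)}&*\\0&*\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}*&*\\0&T^{W(L)}\end{pmatrix}.$$
The upper left block of the inverse of the first is a left inverse of $T^{W(L)}$. The lower right block of the inverse of the second is a right inverse.

(b) Since $k$ is algebraically closed, each simple subcoalgebra of $A$ is the full matrix coalgebra spanned by the entries of some $T^{W(L)}$. So (a) says that the inclusion of the coradical of $A$ in $\cO$ is convolution invertible. By \cite[Lemma 14]{Ta1}, a linear map from a coalgebra to an algebra is convolution invertible whenever its restriction to the coradical is. Let $S:A\rightarrow\cO$ be the inverse of the inclusion.

(c) The coalgebra $\cO$ is the directed union of the subcoalgebras $g^{-1}A$, where $g$ is group-like. On $g^{-1}A$, the map $g^{-1}x\mapsto S(x)g$ is a two-sided convolution inverse of the inclusion. Inverses are unique, so these maps are compatible. Together they define the antipode of $\cO$.
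\end{proof}

\begin{thebibliography}{BDK}

\bibitem[BZ]{BZ} Bernstein, I. and Zelevinsky, A. ``Induced representations of reductive $p$-adic groups I.'' \emph{Annales Scientifiques de l'\'Ecole Normale Sup\'erieure} \textbf{10} (1977): 441--472.

\bibitem[BDK]{BDK} Brundan, J., Dipper, R. and Kleshchev, A. \emph{Quantum Linear Groups and Representations of $\GL_n(\F_q)$}. Memoirs of the American Mathematical Society \textbf{149}, no.~706, 2001.

\bibitem[CPS]{CPS} Cline, E., Parshall, B. and Scott, L. ``Generic and $q$-rational representation theory.'' \emph{Publications of the Research Institute for Mathematical Sciences} \textbf{35} (1999): 31--90.

\bibitem[DD]{DD} Dipper, R. and Donkin, S. ``Quantum $\GL_n$.'' \emph{Proceedings of the London Mathematical Society} \textbf{63} (1991): 165--211.

\bibitem[DJ]{DJ} Dipper, R. and James, G. ``The $q$-Schur algebra.'' \emph{Proceedings of the London Mathematical Society} \textbf{59} (1989): 23--50.

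\bibitem[FRT]{FRT} Faddeev, L., Reshetikhin, N. and Takhtajan, L. ``Quantization of Lie groups and Lie algebras.'' \emph{Leningrad Mathematical Journal} \textbf{1} (1990): 193--225.

\bibitem[Ha]{Ha} Hayashi, T. ``Quantum groups and quantum determinants.'' \emph{Journal of Algebra} \textbf{152} (1992): 146--165.

\bibitem[HL]{HL} Howlett, R. and Lehrer, G. ``On Harish-Chandra induction and restriction for modules of Levi subgroups.'' \emph{Journal of Algebra} \textbf{165} (1994): 172--183.

\bibitem[Ja]{Ja} James, G. ``The irreducible representations of the finite general linear groups.'' \emph{Proceedings of the London Mathematical Society} \textbf{52} (1986): 236--268.

\bibitem[JS1]{JS1} Joyal, A. and Street, R. ``An introduction to Tannaka duality and quantum groups.'' \emph{Category Theory (Como, 1990)}, Lecture Notes in Mathematics 1488. Berlin: Springer, 1991. 413--492.

\bibitem[JS2]{JS2} Joyal, A. and Street, R. ``The category of representations of the general linear groups over a finite field.'' \emph{Journal of Algebra} \textbf{176} (1995): 908--946.

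\bibitem[Li]{Li} Li, T.-J. ``On endomorphism algebras of Gelfand-Graev representations.'' \emph{Representation Theory} \textbf{27} (2023): 80--114.

\bibitem[LS]{LS} Li, T.-J. and Shotton, J. ``On endomorphism algebras of Gelfand-Graev representations II.'' \emph{Bulletin of the London Mathematical Society} \textbf{55} (2023): 2876--2890.

\bibitem[St]{St} Steinberg, R. ``Representations of algebraic groups.'' \emph{Nagoya Mathematical Journal} \textbf{22} (1963): 33--56.

\bibitem[Ta1]{Ta1} Takeuchi, M. ``Free Hopf algebras generated by coalgebras.'' \emph{Journal of the Mathematical Society of Japan} \textbf{23} (1971): 561--582.

\bibitem[Ta2]{Ta2} Takeuchi, M. ``A two-parameter quantization of $\GL(n)$.'' \emph{Proceedings of the Japan Academy, Series A} \textbf{66} (1990): 112--114.

\bibitem[Ta3]{Ta3} Takeuchi, M. ``The group algebra of $\GL_n(\F_q)$ and the $q$-Schur algebra.'' \emph{Journal of the Mathematical Society of Japan} \textbf{48} (1996): 259--274.

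\bibitem[Th]{Th} Thiem, N. ``Unipotent Hecke algebras of $\GL_n(\F_q)$.'' \emph{Journal of Algebra} \textbf{284} (2005): 559--577.

\bibitem[Ze]{Ze} Zelevinsky, A. \emph{Representations of Finite Classical Groups: A Hopf Algebra Approach}. Lecture Notes in Mathematics 869. Berlin: Springer, 1981.

\end{thebibliography}

\end{document}
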